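\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{bbm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\sub{\subseteq}
\def\iso{\cong}
\def\kk{{\mathbbm k}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\OO{{\mathbb O}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Br{{\mathbb B}}
\def\g{{\mathfrak g}}
\def\gl{\mathfrak{gl}}
\def\n{{\mathfrak n}}
\def\s{{\mathfrak s}}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\tN{\widetilde{\mathcal N}}
\def\tS{\widetilde S}
\def\ee{{\mathbf e}}
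\def\ad{\operatorname{ad}}
\def\Coh{\operatorname{Coh}}
\def\dec{\operatorname{dec}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\res{\operatorname{res}}
\def\tr{\operatorname{tr}}

\title[Simple modules for reduced enveloping algebras]{Simple modules for reduced enveloping algebras above the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be the Lie algebra of a simple, simply connected algebraic group $G$ over an
algebraically closed field of characteristic $p$ greater than the Coxeter number $h$, and let
$\chi \in \g^*$ be nilpotent. Lusztig conjectured that the simple modules in the principal block of
the reduced enveloping algebra $U_\chi(\g)$ are described by a canonical basis, and
Bezrukavnikov--Mirkovi\'c proved this for $p$ beyond an unspecified bound. Our main theorem says that,
for every $p>h$, the canonical basis and the basis of simple modules are related by a unitriangular
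matrix. This classifies the simple $U_\chi(\g)$-modules in terms of data independent of $p$.
We also express their dimensions through the characters of finitely many simple exotic sheaves.
It follows that Lusztig's conjecture holds for all $\chi$ as soon as the tilting modules in the principal
block of $G$ with highest weight at most $2p\rho$ have their generic characters. The proofs compare the
generic fibres of simple exotic sheaves in characteristics $0$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $\kk$ of
characteristic $p$, and let $\g$ be its Lie algebra. We assume throughout that $p$ is greater than the
Coxeter number $h$. For $\chi \in \g^*$, the reduced enveloping algebra $U_\chi(\g)$ is the quotient of
$U(\g)$ by the relations $x^p - x^{[p]} = \chi(x)^p$ for $x \in \g$. Each simple $\g$-module is a module
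for exactly one of these algebras, and passing to a Levi subalgebra reduces their study to the case of
nilpotent $\chi$, see \cite{FP}. By Premet's theorem \cite{PrKW}, the dimension of a $U_\chi(\g)$-module
is a multiple of $p^{d_\chi}$, where $2d_\chi$ is the dimension of the orbit of $\chi$.

For $\gl_N$ the simple modules can be labelled by highest weights. Goodwin and Topley \cite{GT} used
these labels to list the modules of dimension exactly $p^{d_\chi}$, and asked whether such a list can be
given in other types. Modules of this dimension always exist \cite{PT}, and many of them are now known
to be parabolically induced \cite{GTW}. Outside type A, however, there is a more basic obstacle:
highest weight theory does not label the simple modules unless $\chi$ has standard Levi form.
Labelling them in general, and finding their dimensions, are central problems in the surveys
\cite{HuMR} and \cite{JaLA}.

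Bezrukavnikov--Mirkovi\'c--Rumynin \cite{BMR} identified the Grothendieck group of the principal block
of $U_\chi(\g)$ with that of a Springer fibre, and so counted the simple modules. Lusztig \cite{Lu}
had conjectured that their classes form a canonical basis. This was proved by
Bezrukavnikov--Mirkovi\'c \cite{BM} for $p$ sufficiently large, with no estimate of the bound. For the
same primes, Bezrukavnikov--Losev \cite{BL} expressed the dimensions of the equivariantly simple
modules through Kazhdan--Lusztig polynomials. These results cannot hold for all $p>h$, because
Lusztig's character formula for $\chi=0$ can fail far above $h$, see \cite{Wi}.

In this paper we label the simple modules and give a formula for their dimensions for all $p>h$ and all
nilpotent $\chi$. We then reduce Lusztig's conjecture at a given prime to an explicit finite list of
characters of tilting modules. Some notation is needed for the statements; the details are in
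Section~\ref{S:prelims}.

Let $X$ be the weight lattice, $\Phi \supseteq \Phi^+$ the roots and positive roots, $W$ the Weyl group
and $\rho$ the half sum of the positive roots. Write $\lambda^+$ for the dominant conjugate of
$\lambda \in X$, and fix a $W$-invariant Euclidean norm $|\cdot|$. Let
$$
\Xi := \{\nu \in X \mid 0 \le \langle \nu+\rho,\alpha^\vee\rangle \le p \text{ for all } \alpha \in \Phi^+\}.
$$
For nilpotent $\chi$, the Harish-Chandra character of any simple $U_\chi(\g)$-module is given by some
$\nu \in \Xi$. The principal block is the one with $\nu=0$, and $T_0^\nu$ denotes the translation functor.

Let $e \in \g$ correspond to $\chi$. Its Springer fibre $\cB_e$ has dimension $b := |\Phi^+|-d_\chi$.
We write $Y$ for the canonical basis of the Grothendieck group of the corresponding Springer fibre in
characteristic $0$. This finite set does not depend on $p$, and it is permuted by the component group of
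the centralizer. Each $y \in Y$ has a Hilbert polynomial $P_y$, whose value at $\mu \in X$ is the Euler
characteristic of $y \otimes \cO(\mu)$. It also has a reduction $\dec(y)$ in the Grothendieck group of the
principal block of $U_\chi(\g)$. By {\em Lusztig's conjecture for $\chi$} we mean the assertion that every
$\dec(y)$ is the class of a simple module.

\begin{Theorem} \label{T:main}
Let $p>h$ and let $\chi \in \g^*$ be nilpotent.
\begin{itemize}
\item[(a)] There is a unique bijection $y \mapsto L(y)$ from $Y$ to the set of simple modules in the
principal block of $U_\chi(\g)$ such that, for some total order on $Y$,
$$
\dec(y) = [L(y)] + \sum_{z<y} d_{y,z}[L(z)] \qquad \text{with } d_{y,z} \in \Z_{\ge 0}.
$$
The order can be chosen independently of $p$. The bijection matches the orbits of the centralizers on
the two sets.
\item[(b)] For $\nu \in \Xi$, the module $L(y,\nu) := T_0^\nu L(y)$ is nonzero if and only if
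$P_y(\frac{\nu+\rho}{p}) \ne 0$. The nonzero $L(y,\nu)$ are pairwise nonisomorphic, and they are precisely
the simple $U_\chi(\g)$-modules with Harish-Chandra character $\nu$.
\end{itemize}
\end{Theorem}

Part (a) is an analogue for Lie algebras of the unitriangularity of decomposition matrices of finite
reductive groups, which was conjectured by Geck and proved in \cite{BDT}.

The dimension formula involves the simple exotic sheaves $\cL_\lambda$, for $\lambda \in X$, on the
Springer resolution over $\kk$. We define integers $a_{\mu,\lambda}$ by
$[\cL_\lambda] = \sum_\mu a_{\mu,\lambda}[\cO(\mu)]$. They do not involve $\chi$. For fixed
$\lambda \in \Z\Phi$ and large $p$ they are the values $n_{\mu,\lambda}(-1)$ of antispherical
Kazhdan--Lusztig polynomials. Let $\Phi_\chi$ be the set of positive roots of degree $0$ or $1$ for the
weighted Dynkin diagram of $e$, and put
\begin{equation} \label{e:c}
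c_\chi := (-1)^b \sum_{J \sub \Phi_\chi} (-1)^{|J|} \Big| \sum_{\alpha \in J} \alpha \Big|^{2b}.
\end{equation}

\begin{Theorem} \label{T:dim}
Let $p>h$ and let $\chi \in \g^*$ be nilpotent. Then $c_\chi>0$. For each $y \in Y$ there are a weight
$\lambda \in \Z\Phi$ with $\lambda^+ \le 2\rho$ and a positive integer $\ell$, both independent of $p$,
such that
$$
\dim L(y,\nu) = \frac{p^{d_\chi-b}}{\ell\, c_\chi} \sum_{\mu \in X} a_{\mu,\lambda}\, |p\mu+\nu+\rho|^{2b}
\qquad \text{for all } \nu \in \Xi.
$$
\end{Theorem}

Here $\ell$ is the length of an equivariantly simple module in characteristic $0$. It is determined by
the polynomial identity
$\ell\, c_\chi P_y(\xi) = \sum_\mu n_{\mu,\lambda}(-1)\,|\mu+\xi|^{2b}$.

An indecomposable tilting $G$-module in the principal block is said to have {\em generic character} if its
character is given by Soergel's formula \cite{So} for the quantum group.

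\begin{Corollary} \label{C:lusztig}
Let $p>h$. Suppose that the indecomposable tilting $G$-modules in the principal block with highest weight
at most $2p\rho$ have generic characters. Then Lusztig's conjecture holds for every nilpotent $\chi$, and
$a_{\mu,\lambda} = n_{\mu,\lambda}(-1)$ in Theorem~\ref{T:dim}.
\end{Corollary}

The hypothesis concerns finitely many $p$-Kazhdan--Lusztig polynomials, so the corollary makes the theorem of
Bezrukavnikov--Mirkovi\'c effective, see Remark~\ref{R:bound}. For the question from \cite{GT}, we obtain a
numerical criterion in every type.

\begin{Corollary} \label{C:minimal}
Let $p>h$. The $U_\chi(\g)$-modules of dimension $p^{d_\chi}$ are the $L(y,\nu)$ for which the sum in
Theorem~\ref{T:dim} equals $\ell c_\chi p^b$. They include all $L(y,\nu)$ with
$p^bP_y(\frac{\nu+\rho}{p})=1$, and under the hypothesis of Corollary~\ref{C:lusztig} there are no others.
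\end{Corollary}

We now outline the proofs. The principal block is governed by the fibre $A_e$ of an algebra $A$, the
noncommutative Springer resolution of \cite{BM}. The category of $A_e$-modules has no highest weight
structure in general. The category of exotic sheaves does have one, and it sees all nilpotent orbits at
once. In Section~\ref{S:fibres} we show that the generic fibre of $\cL_\lambda$ is a sum of conjugates of
one simple $A_e$-module. In characteristic $0$ this comes from \cite[Section~6]{BM}, whose use of braid
positivity we follow.

In Section~\ref{S:reduction} we prove that the orbit carrying this fibre is the same in characteristics
$0$ and $p$. The comparison of leading terms made there is in the spirit of the work of
Achar--Hardesty--Riche \cite{AHR} on the Lusztig--Vogan bijection. In Section~\ref{S:labels} we order the
orbits of simple $A_e$-modules by the first $\lambda$ for which they occur. This makes the decomposition
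matrix block triangular, and an argument with permutation lattices shows that the diagonal blocks are
permutation matrices. Finally, in Section~\ref{S:dims} we recover the Hilbert polynomial of a fibre from the
growth of a Gaussian sum. The resulting formula is modelled on the formulas of Vogan \cite{Vo} and
Joseph \cite{Jo} for Bernstein degrees and Goldie ranks.

We mention two limitations. The methods say nothing about $p \le h$. Also, when the hypothesis of
Corollary~\ref{C:lusztig} fails we have no closed formula for the integers $a_{\mu,\lambda}$. The case
$\chi=0$ shows that such a formula would give the dimensions of all simple $G$-modules.

\section{Preliminaries} \label{S:prelims}

\subsection{Nilpotent orbits and slices} \label{ss:slices}

Let $\K$ be an algebraic closure of the fraction field of the Witt vectors of $\kk$. Let $R \sub \K$ be the
ring of integers in a finite extension of that fraction field; we enlarge $R$ whenever convenient. It is a
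complete discrete valuation ring with residue field $\kk$. We regard $G$ as a split group over $R$, and let
$\F$ stand for either $\kk$ or $\K$. Subscripts indicate base change and are often omitted.

Let $T$ be a split maximal torus, let $B \supseteq T$ be the Borel subgroup with roots $-\Phi^+$, and let
$\n$ be the Lie algebra of its unipotent radical. We write $\cN \sub \g$ for the nilpotent cone and
$\pi : \tN = G \times^B \n \to \g$ for the Springer map. The line bundle $\cO(\mu)$ on $\tN$ is ample when
$\mu$ is strictly dominant. For $b \ge 0$, let $\cN_b$ be the union of the orbits of codimension at least
$2b$ in $\cN$; it is closed.

We use the following facts from \cite{PrNO} and \cite{JaNO}. Over both fields the nilpotent orbits are
labelled by the same weighted Dynkin diagrams, and we use one symbol $\OO$ for corresponding orbits. Let
$\phi$ be the antidominant cocharacter of $T$ given by the diagram of $\OO$, with grading
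$\g = \bigoplus \g(i)$, parabolic subgroup $P \supseteq B$ and Levi subgroup $G(0)$. Let $e$ lie in the dense
$G(0)$-orbit of $\g_\F(2)$. Then $e \in \OO$, the cocharacter $\phi$ is associated to $e$, and the centralizer
$G^e$ is smooth and contained in $P$. The map $\ad e : \g(i-2) \to \g(i)$ is injective for $i \le 1$ and
surjective for $i \ge 1$. Moreover, $G \times^P \g(\ge 2)$ maps properly onto $\overline\OO$, and
isomorphically over $\OO$. The order of the component group of $G^e_\K$ has no prime factor greater
than $h$.

A {\em base point} for $\OO$ is a pair $(e,C)$, where $e \in \g_R(2)$ has reduction in the dense
$G(0)$-orbit of $\g_\kk(2)$, and $C \sub T(R)$ is a finite group of order prime to $p$ which fixes $e$.
By Nakayama's lemma the maps $\ad e : \g_R(i-2) \to \g_R(i)$ are split injective for $i \le 1$ and surjective
for $i \ge 1$. Hence $e \in \OO_\K$, and $[\g_R,e]$ has a graded $C$-stable complement
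$\s \sub \g_R(\le 0)$. We put $S := e+\s$. The action $t \cdot x := t^2\phi(t)^{-1}x$ contracts $S$ to $e$,
and so gives a positive grading on $R[S]$.

\begin{Lemma} \label{L:slice}
Let $(e,C)$ be a base point for an orbit $\OO$ of codimension $2b$.
\begin{itemize}
\item[(a)] The action map $G \times S \to \g$ is smooth, and $S_\F \cap \cN_b = \{e\}$.
\item[(b)] The reduction map $G^e(R) \to G^e(\kk)$ is surjective.
\end{itemize}
\end{Lemma}

\begin{proof}
Over either field, the action map has surjective differential at $(1,e)$, and hence everywhere by equivariance
and contraction. So an orbit $\OO'$ which meets $S$ does so in dimension $\dim \OO' - \dim \OO$. A nonempty
finite intersection is fixed by the contracting action, and is therefore $\{e\}$. This proves (a).
The orbit map $P \to \g(\ge 2)$ of $e$ has surjective differential. Thus the stabilizer of $e$ in $P$ is
smooth over $R$, and (b) follows from Hensel's lemma.
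\end{proof}

By (a), restriction to $S$ is exact on $G$-equivariant sheaves and preserves flatness over $R$. The variety
$\tS := \tN \times_\g S$ over $\F$ is smooth and connected of dimension $2b$. Its fibres over $S$ have dimension
at most $b$, and the fibre $\cB_e$ over $e$ has dimension $b$.

\subsection{The noncommutative Springer resolution} \label{ss:ncsr}

The extended affine braid group acts on the right on $D^b\Coh^G(\tN)$ and on $D^b\Coh(\tS)$, see \cite{BR}.
The action is given by kernels on $\tN \times_\g \tN$ which are defined over $R$, and it commutes with
restriction to $\tS$. We write $\beta\cF$ for the image of $\cF$ under a braid $\beta$. The lift of a dominant
translation $t_\mu$ acts by tensoring with $\cO(\mu)$, and the lifts of the simple reflections of $W$ fix $\cO$.
Let $\Br^+$ be the monoid generated by the standard lifts of the elements of $W \ltimes X$.

The next theorem is \cite[Theorem~1.5.1]{BM}. The equivariant equivalence is discussed in
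\cite[\S5.2]{BM}.

\begin{Theorem} \label{T:BM}
There is a $G \times \mathbb G_m$-equivariant tilting bundle $\cE$ on $\tN_R$ with the following properties.
Put $A := \End(\cE)^{\mathrm{op}}$, $A_S := A \otimes_{R[\g]} R[S]$ and $\Psi := R\Hom(\cE,-)$.
\begin{itemize}
\item[(a)] Over $R$, $\kk$ or $\K$, the functor $\Psi$ identifies $D^b\Coh^G(\tN)$ with the bounded derived
category of finitely generated $G$-equivariant $A$-modules. It identifies $D^b\Coh(\tS)$ with that of finitely
generated $A_S$-modules. These equivalences commute with base change and with restriction to $S$.
\item[(b)] Let $\cF \in D^b\Coh(\tS_\F)$. Then $\Psi(\cF)$ lies in degrees $\le 0$ if and only if
$R\Gamma(\beta\cF)$ does for all $\beta \in \Br^+$. It lies in degrees $\ge 0$ if and only if
$R\Gamma(\beta^{-1}\cF)$ does for all $\beta \in \Br^+$.
\end{itemize}
\end{Theorem}

Conventions in the literature differ by the duality $R\mathcal Hom(-,\cO)$, which interchanges left and right
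braid actions and replaces $\cE$ by its dual. Our braid action is the one in \cite{MR1}. For $\mathrm{SL}_2$ it
gives $\cE = \cO \oplus \cO(-1)$.

Let $A_e$ be the fibre of $A$ at $e$. We write $K_\F(e,C)$ for the Grothendieck group of finite dimensional
$A_{S,\F} \rtimes C$-modules supported at $e$, and $K_\F(e)$ when $C$ is trivial. Through $\Psi$, the group
$K_\F(e)$ is the Grothendieck group of $\cB_{e,\F}$. So each $x \in K_\F(e)$ has a Hilbert polynomial $P_x$, as
in the introduction.

Let $Y$ and $Y'$ be the sets of simple $A_e$-modules over $\K$ and $\kk$. They are bases of $K_\K(e)$ and
$K_\kk(e)$. By \cite[Section~5]{BM}, the basis $Y$ is the specialization of Lusztig's canonical basis.
Reduction of lattices defines the decomposition map
$$
\dec : K_\K(e,C) \longrightarrow K_\kk(e,C).
$$
For trivial $C$, its matrix in the bases $Y$ and $Y'$ has nonnegative entries. It commutes with $G^e(R)$ and
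with the braid group, and it preserves Hilbert polynomials. For all sufficiently large $p$ it maps $Y$
bijectively to $Y'$, see \cite[\S5.1]{BM}.

\subsection{Modules for $U_\chi(\g)$} \label{ss:modules}

We identify $\g$ with $\g^*$ and suppress Frobenius twists. Let $\chi$ correspond to $e \in \g_\kk$. The braid
action on $K_\F(e)$ factors through $W \ltimes X$. For $\nu \in \Xi$, let $W_\nu$ be the stabilizer of
$(\nu+\rho)/p$ in $W \ltimes \Z\Phi$. We need the following consequences of the localization theorem, for which
we refer to \cite[Sections~5 and~6]{BMR}, \cite{BMR2} and \cite[\S1.6]{BM}.

\begin{Theorem} \label{T:BMR}
There is a $G^e$-equivariant bijection between $Y'$ and the set of simple modules in the principal block of
$U_\chi(\g)$. When it is used to identify Grothendieck groups, the following hold for $\nu \in \Xi$.
\begin{itemize}
\item[(a)] We have $\dim T_0^\nu M = p^{|\Phi^+|} P_{[M]}(\frac{\nu+\rho}{p})$.
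\item[(b)] The functor $T_0^\nu$ gives a bijection from the simple modules that it does not annihilate to the
simple modules with Harish-Chandra character $\nu$.
\item[(c)] On Grothendieck groups, $T_\nu^0T_0^\nu = \sum_{w \in W_\nu} w$ and $T_0^\nu T_\nu^0 = |W_\nu|$.
\end{itemize}
\end{Theorem}

\subsection{Exotic sheaves} \label{ss:exotic}

Let $\cD := D^b\Coh^G(\tN_\F)$. We identify its Grothendieck group with $\Z[X]$, writing $\ee^\mu$ for the class of
$\cO(\mu)$. The classes $\ee^\mu$ are orthonormal for the Euler form, since the virtual $G$-module
$R\Gamma(\tN,\cO(\mu))$ has the character of the module induced from the character $\mu$ of $T$.

We fix a total order $\preceq$ on $X$ as follows. List the dominant weights in a sequence compatible with the
dominance order, beginning with those that are $\le 2\rho$. Then replace each of them by its $W$-orbit, again
listed compatibly with dominance. Thus $\{\mu \mid \mu^+ \le 2\rho\}$ is an initial segment.

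The following theorem is due to Bezrukavnikov \cite{Be} in characteristic $0$. For positive characteristic, and
for the compatibility with the braid action, see \cite{MR1}. We have forgotten the
$\mathbb G_m$-equivariance used there.

\begin{Theorem} \label{T:exotic}
There is a bounded t-structure on $\cD$ whose heart is a highest weight category for $(X,\preceq)$. Its
standard, costandard and simple objects $\Delta_\lambda$, $\nabla_\lambda$ and $\cL_\lambda = \cL_\lambda^\F$ have
the following properties.
\begin{itemize}
\item[(a)] Under extensions, $\cD^{\le 0}$ is generated by the $\Delta_\lambda[i]$ with $i \ge 0$, and $\cD^{\ge 0}$ by
the $\nabla_\lambda[i]$ with $i \le 0$. Also $\dim\Hom(\Delta_\lambda,\nabla_\mu[i]) = \delta_{\lambda,\mu}\delta_{i,0}$.
\item[(b)] The classes of $\Delta_\lambda$, $\nabla_\lambda$ and $\cL_\lambda$ lie in
$\ee^\lambda + \sum_{\mu \prec \lambda} \Z\ee^\mu$.
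\item[(c)] Each $\Delta_\lambda$ and each $\nabla_\lambda$ is the image of a line bundle under an element of the braid
group of $W$.
\item[(d)] The elements of $\Br^+$ preserve $\cD^{\le 0}$.
\end{itemize}
\end{Theorem}

The objects of the heart are called {\em exotic sheaves}. By (a), the classes of the $\Delta_\lambda$ and the
$\nabla_\lambda$ form dual bases. By (b), both are unitriangular in an orthonormal basis. Hence
$[\Delta_\lambda] = [\nabla_\lambda] = \ee^\lambda$.

For $\lambda \in \Z\Phi$, let $w_\lambda$ be the shortest element of the coset $Wt_\lambda$ in the affine Weyl group.
For the $p$-dilated dot action, $w_\lambda \cdot 0$ is dominant and $w_\lambda \cdot 0 \le p\lambda^+$. Let
$n_{\mu,\lambda}(v)$ be the antispherical Kazhdan--Lusztig polynomial of $(w_\mu,w_\lambda)$, normalized as in
\cite{So}. So $n_{\lambda,\lambda}=1$, and $n_{\mu,\lambda} \in v\Z[v]$ for $\mu \ne \lambda$. Let
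$n_{\mu,\lambda}^\kk$ be the corresponding $p$-Kazhdan--Lusztig polynomial \cite{RW}, and put
$n^\K_{\mu,\lambda} := n_{\mu,\lambda}$. The coefficients of $n^\kk_{\mu,\lambda} - n_{\mu,\lambda}$ are nonnegative.

\begin{Theorem} \label{T:parity}
Let $\lambda \in \Z\Phi$.
\begin{itemize}
\item[(a)] The Weyl module of highest weight $w_\mu \cdot 0$ has multiplicity $n^\kk_{\mu,\lambda}(1)$ in the tilting
module $T(w_\lambda \cdot 0)$.
\item[(b)] There is an object $\cP_\lambda \in \cD$ such that
$$
\sum_i \dim\Hom(\cP_\lambda,\nabla_\mu[i])\,v^i = \sum_i \dim\Hom(\Delta_\mu,\cP_\lambda[i])\,v^i = n^\F_{\mu,\lambda}(v)
$$
for all $\mu \in X$, where the right hand side is read as $0$ if $\mu \notin \Z\Phi$.
\end{itemize}
\end{Theorem}

Part (a) is the character formula of \cite{AMRW}. In (b), the object $\cP_\lambda$ corresponds to an
indecomposable Iwahori--Whittaker parity sheaf on the affine flag variety, under the equivalence of \cite{AR} or
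\cite{MR2} composed with the Koszul duality of \cite{AMRW}. For characteristic $0$ see also \cite{Be}.

\begin{Lemma} \label{L:generic}
For $\lambda \in \Z\Phi$ we have $[\cL_\lambda^\K] = \sum_\mu n_{\mu,\lambda}(-1)\ee^\mu$. If $T(w_\lambda \cdot 0)$ has
generic character, then $[\cL_\lambda^\kk] = [\cL_\lambda^\K]$.
\end{Lemma}

\begin{proof}
Generic character means that $n^\kk_{\mu,\lambda}(1) = n_{\mu,\lambda}(1)$ for all $\mu$, and this forces
$n^\kk_{\mu,\lambda} = n_{\mu,\lambda}$. So in either case the spaces in Theorem~\ref{T:parity}(b) vanish for $i<0$,
and for $i=0$ unless $\mu=\lambda$. Hence $\cP_\lambda$ is an exotic sheaf with head and socle $\cL_\lambda$. Pairing
with the $\nabla_\mu$ shows that its class is $\sum_\mu n_{\mu,\lambda}(-1)\ee^\mu$. Thus $\cL_\lambda$ occurs only once
in $\cP_\lambda$, and $\cP_\lambda \iso \cL_\lambda$.
\end{proof}

\section{Fibres of exotic sheaves} \label{S:fibres}

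We work over $\F$. Let $\cD_b \sub \cD$ consist of the complexes supported over $\cN_b$.

\begin{Lemma} \label{L:degree}
Let $\cF \in \cD_b$ be an exotic sheaf. Then the restriction of $\Psi(\cF)$ to $\g \setminus \cN_{b+1}$ is
concentrated in degree $b$.
\end{Lemma}

\begin{proof}
By equivariance it is enough to prove this for the restriction to the slice $S$ of an orbit of codimension $2b$.
The braid group of $W$ fixes $\cO$, so it does not change $R\pi_*$. By Theorem~\ref{T:exotic}(c), the complexes
$R\pi_*\Delta_\mu$ and $R\pi_*\nabla_\mu$ are therefore direct images of line bundles.

A line bundle on $\tS$ has no cohomology above degree $b$, because the fibres of $\tS \to S$ have dimension at most
$b$. It has no cohomology with supports in $\cB_e$ below degree $b$, because $\cB_e$ has codimension $b$ in the
smooth variety $\tS$. Now Theorem~\ref{T:exotic}(a) gives
\begin{align*}
H^i(\tS,\cG) &= 0 \quad \text{for } i>b \text{ and } \cG \in \cD^{\le 0}, \\
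H^i_{\cB_e}(\tS,\cG) &= 0 \quad \text{for } i<b \text{ and } \cG \in \cD^{\ge 0}.
\end{align*}
Let $\beta \in \Br^+$. By Theorem~\ref{T:exotic}(d) and adjunction, $\beta\cF \in \cD^{\le 0}$ and
$\beta^{-1}\cF \in \cD^{\ge 0}$. The restriction of $\beta^{-1}\cF$ to $\tS$ is supported on $\cB_e$, by
Lemma~\ref{L:slice}(a). So its cohomology coincides with its cohomology with supports. The lemma follows from
Theorem~\ref{T:BM}(b).
\end{proof}

For $\cF$ as in the lemma, we write $\Psi_b(\cF)$ for the restriction of $H^b\Psi(\cF)$ to $\g \setminus \cN_{b+1}$.
It is a $G$-equivariant sheaf of $A$-modules, and it vanishes exactly when $\cF \in \cD_{b+1}$.

\begin{Proposition} \label{P:fibre}
$ $
\begin{itemize}
\item[(a)] A complex lies in $\cD_b$ if and only if all composition factors of its exotic cohomology objects do.
The functor $\Psi_b$ is exact.
\item[(b)] The objects $\Psi_b(\cL_\lambda)$, for $\cL_\lambda$ in $\cD_b$ but not in $\cD_{b+1}$, are simple and
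pairwise nonisomorphic.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $0 \ne \cF \in \cD$, and let $c$ be maximal such that all composition factors of the exotic cohomology objects
$\mathcal H^i(\cF)$ lie in $\cD_c$. Lemma~\ref{L:degree} applies to every subquotient of these objects. So the long exact
sequences show that $\Psi_c$ is exact on these subquotients, and that
\begin{equation} \label{e:texact}
H^{c+i}\Psi(\cF)\big|_{\g \setminus \cN_{c+1}} \iso \Psi_c(\mathcal H^i(\cF)).
\end{equation}
The right hand side is nonzero for some $i$, so $\cF \notin \cD_{c+1}$. This proves (a).

For (b), we claim that if $\cF \in \cD_b$ is an exotic sheaf, then every equivariant submodule $M \sub \Psi_b(\cF)$
comes from a subobject of $\cF$. Put $H := H^b\Psi(\cF)$, and let $H' \sub H$ consist of the sections whose restriction
lies in $M$. Define $\cF' \in \cD_b$ by the triangle
$$
\Psi(\cF') \longrightarrow \tau_{\le b}\Psi(\cF) \longrightarrow (H/H')[-b] \longrightarrow \Psi(\cF')[1].
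$$
We obtain a morphism $\cF' \to \cF$, which over $\g \setminus \cN_{b+1}$ is the inclusion of $M$, placed in degree $b$.
By (a) and \eqref{e:texact}, the image of $\mathcal H^0(\cF') \to \cF$ is the required subobject.

The claim shows that $\Psi_b(\cL_\lambda)$ is simple. Suppose that $\Psi_b(\cL_\lambda) \iso \Psi_b(\cL_\mu)$ with
$\lambda \ne \mu$. Then the graph of an isomorphism comes from a subobject of $\cL_\lambda \oplus \cL_\mu$. This is
impossible, since the only nonzero proper subobjects are the two summands.
\end{proof}

The set $\cN_b \setminus \cN_{b+1}$ is a disjoint union of orbits, each closed in $\g \setminus \cN_{b+1}$. So the simple
object $\Psi_b(\cL_\lambda)$ in (b) is supported on a single orbit $\OO_\lambda^\F$, and is killed by the ideal of this
orbit. It is determined by its fibre $M_\lambda^\F$ at a point $e \in \OO_\lambda^\F$, which is a simple
$G^e$-equivariant $A_e$-module. The socle of $M_\lambda^\F$ over $A_e$ is $G^e$-stable, and $G^e$ permutes its isotypic
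components. Thus $M_\lambda^\F$ is semisimple over $A_e$, and
\begin{equation} \label{e:orbitsum}
[M_\lambda^\F] = m_\lambda^\F \, \sigma(o_\lambda^\F) \quad \text{in } K_\F(e).
\end{equation}
Here $m_\lambda^\F$ is a positive integer, $o_\lambda^\F$ is a $G^e(\F)$-orbit of simple $A_e$-modules, and $\sigma(o)$
denotes the sum of the elements of $o$.

Let $K_b^\F \sub \Z[X]$ be the group of classes of objects of $\cD_b$. By Proposition~\ref{P:fibre}(a), it is the
Grothendieck group of $\cD_b$, and the $[\cL_\lambda]$ with $\OO_\lambda^\F \sub \cN_b$ form a basis of it. Hence, for a base
point $(e,C)$ of an orbit $\OO$ of codimension $2b$, there is a well defined homomorphism
$$
\res^\F_{e,C} : K_b^\F \longrightarrow K_\F(e,C), \qquad [\cF] \longmapsto (-1)^b\,[\Psi(\cF)|_S].
$$
It sends $[\cL_\lambda]$ to $[M_\lambda^\F]$ if $\OO_\lambda^\F = \OO$, and to $0$ otherwise. We omit $C$ when it is trivial.

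\section{Reduction modulo $p$} \label{S:reduction}

The aim of this section is to show that $\OO_\lambda^\kk = \OO_\lambda^\K$. For trivial $C$ the first lemma goes back to
\cite[Section~7]{BMR}. We give a direct proof which covers all $C$.

\begin{Lemma} \label{L:deciso}
For every base point $(e,C)$, the map $\dec : K_\K(e,C) \to K_\kk(e,C)$ is an isomorphism.
\end{Lemma}

\begin{proof}
The contracting action gives a grading on $E := A_S \rtimes C$. It is bounded below, and its components are free
$R$-modules of finite rank. Up to shift, the simple graded $E_\F$-modules are the simple modules supported at $e$.
Since $\tS$ is smooth and $p \nmid |C|$, Theorem~\ref{T:BM}(a) shows that finitely generated graded $E_\kk$-modules have
finite graded projective resolutions.

Let $\Pi_\F$ be the Grothendieck group of finitely generated graded projective $E_\F$-modules. It is free over
$\Z[v^{\pm 1}]$, with a basis given by the projective covers of the simple modules. As $R$ is complete, idempotents of
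degree $0$ lift from $E_\kk$ to $E$. Lifting projective modules and extending scalars defines
$\epsilon : \Pi_\kk \to \Pi_\K$. By Brauer reciprocity, $\epsilon$ specializes at $v=1$ to the transpose of $\dec$. So it
suffices to prove that $\epsilon$ is bijective.

After enlarging $R$, a graded projective $E_\K$-module has a finitely generated graded $E$-lattice. A finite
projective resolution of the reduction of this lattice lifts to $R$, by Nakayama's lemma. Hence $\epsilon$ is
surjective.

The graded dimension of $\Hom$ defines a pairing on $\Pi_\F$ with values in $\Z((v))$, and $\epsilon$ preserves it.
The pairing on $\Pi_\kk$ is nondegenerate: an element which pairs to zero with all projective modules does so with all
simple modules, by the existence of finite resolutions, and is therefore zero. Hence $\epsilon$ is injective.
\end{proof}

\begin{Lemma} \label{L:special}
We have $K_b^\K \sub K_b^\kk$. For every base point $(e,C)$ of an orbit of codimension $2b$, we have
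$\res^\kk_{e,C} = \dec \circ \res^\K_{e,C}$ on $K_b^\K$.
\end{Lemma}

\begin{proof}
The group $K_b^\K$ is generated by the classes of the objects $\Psi^{-1}(M)$, where $M$ is an equivariant
$A_\K$-module killed by the ideal of an orbit $\OO' \sub \cN_b$. Enlarge $R$ so that $M$ is defined over its fraction
field. Choose a $G_R$-stable lattice in a finite dimensional $G$-submodule which generates $M$, and let $M_R$ be the
$A$-submodule generated by this lattice. It is flat over $R$. The Grothendieck group of $\Coh^G(\tN_R)$ is generated by
the line bundles $\cO(\mu)$. Therefore $\Psi^{-1}(M)$ and $\Psi^{-1}(M_\kk)$ have the same class in $\Z[X]$.

The module $M_R$ is killed by the ideal $I \sub R[\g]$ of functions vanishing on $\OO'_\K$. Consider the proper map
$G \times^P \g(\ge 2) \to \g$ over $R$ which is attached to $\OO'$. The zero set of $I$ lies in its image, and the special
fibre of that image is the closure of $\OO'_\kk$. So $M_\kk$ is supported on $\cN_b$, which proves the inclusion.

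The algebra $R[S]/IR[S]$ is positively graded, and its reduction is finite dimensional by Lemma~\ref{L:slice}(a).
Hence it is finite over $R$. Thus $M_R|_S$ is a finite flat $R$-module with an action of $A_S \rtimes C$. It is a lattice
in $M|_S$ with reduction $M_\kk|_S$, and this proves the second assertion.
\end{proof}

The map $\res_e^\K$ forgets the action of the centralizer, so it has a large kernel. The finite groups $C$ allow us to
recover what is lost.

\begin{Lemma} \label{L:detect}
Let $\OO$ have codimension $2b$. Suppose that the expansion of $x \in K_b^\K$ involves some $[\cL^\K_\lambda]$ with
$\OO_\lambda^\K = \OO$. Then $\res^\K_{e,C}(x) \ne 0$ for some base point $(e,C)$ of $\OO$.
\end{Lemma}

\begin{proof}
Choose $e_0$ in the dense $G(0)$-orbit of $\g_\K(2)$. Then $G^{e_0} = Q \ltimes U$, where $Q = G(0)^{e_0}$ is reductive and
$U$ is the unipotent radical. By Proposition~\ref{P:fibre}(b), the fibres $M_\mu^\K$ at $e_0$, for $\OO^\K_\mu = \OO$, are
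simple and pairwise nonisomorphic as $G^{e_0}$-equivariant modules. We first check that they remain so as
$Q$-equivariant modules.

Let $\overline A$ be the largest semisimple quotient of $A_{e_0}$. The group $U$ acts on $\overline A$ by conjugation
through a unique homomorphism $\iota$ from $U$ to the unipotent elements of $\overline A$. By uniqueness, $\iota$ is
$G^{e_0}$-equivariant. The formula $u \mapsto \iota(u)^{-1}u$ defines an action of $U$ on $M_\mu^\K$ which commutes with
$\overline A$. Its fixed space is nonzero and is stable under $\overline A$ and $G^{e_0}$, so it is all of $M_\mu^\K$. Thus
$U$ acts on each $M_\mu^\K$ through $\iota$, which gives what we wanted.

It follows that the functions $(a,s) \mapsto \tr(as,M_\mu^\K)$ on $A_{e_0} \times Q$ are linearly independent. The elements of
finite order prime to $p$ are Zariski dense in $Q$, because $Q$ is reductive and $p \nmid |Q/Q^\circ|$. So there is such an
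element $s$ for which the fibre of $x$ at $e_0$ is nonzero as a virtual $A_{e_0} \rtimes \langle s \rangle$-module.
Conjugating $e_0$ and $s$ by $G(0)$, we may assume that $s \in T(R)$.

It remains to replace $e_0$ by an element with good reduction. The centralizer $H := G^s$ is a connected reductive
subgroup of maximal rank, with the same root system over $\kk$ and $\K$. The element $s$ fixes $e_0$ and $\phi$, and hence the
$\mathfrak{sl}_2$-triple that they determine. So $\phi$ is a Dynkin cocharacter of $H$, and $e_0$ lies in the dense
$H(0)$-orbit of $\g_\K(2)^s$.

Choose $\bar e$ in the dense $H(0)$-orbit of $\g_\kk(2)^s$. By \cite{PrNO}, the cocharacter $\phi$ is associated to
$\bar e$ in $H_\kk$. In good characteristic, a cocharacter associated to a nilpotent element in a reductive subgroup of
maximal rank is also associated to it in $G$, see \cite{FR}. Hence $\bar e$ lies in the dense $G(0)$-orbit of $\g_\kk(2)$.
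The lifts of $\bar e$ to $\g_R(2)^s$ are Zariski dense in $\g_\K(2)^s$. So one of them, say $e$, is conjugate to $e_0$
under $H(0)$. Then $(e,\langle s \rangle)$ is the required base point.
\end{proof}

\begin{Proposition} \label{P:support}
We have $\OO_\lambda^\kk = \OO_\lambda^\K$ for all $\lambda \in X$, and $K_b^\kk = K_b^\K$ for all $b$.
\end{Proposition}

\begin{proof}
We prove the first assertion by induction on $\lambda$. Let $\OO := \OO_\lambda^\K$ have codimension $2b$. By
Lemma~\ref{L:special} we have $[\cL_\lambda^\K] \in K_b^\kk$. By Theorem~\ref{T:exotic}(b), the coefficient of
$[\cL_\lambda^\kk]$ in this class is $1$. Hence $\OO_\lambda^\kk \sub \cN_b$.

Together with the inductive hypothesis, this shows that the set $\{\mu \preceq \lambda \mid \OO_\mu^\F \sub \cN_b\}$ is the same
for both fields. For $\mu$ in this set, the classes $[\cL_\mu^\K]$ are expressed through the classes $[\cL_\mu^\kk]$ by a
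unitriangular matrix. Inverting it, we see that $x := [\cL_\lambda^\kk]$ lies in $K_b^\K$ and involves $[\cL_\lambda^\K]$.

By Lemma~\ref{L:detect}, there is a base point $(e,C)$ of $\OO$ with $\res_{e,C}^\K(x) \ne 0$. Lemmas~\ref{L:deciso} and
\ref{L:special} then give $\res_{e,C}^\kk(x) \ne 0$. This means that $\OO_\lambda^\kk = \OO$, and completes the induction. We
have also shown that $[\cL_\lambda^\kk] \in K_b^\K$, which gives the second assertion.
\end{proof}

From now on we write $\OO_\lambda$ and $K_b$.

\section{Labelling the simple $U_\chi(\g)$-modules} \label{S:labels}

Fix an orbit $\OO$ of codimension $2b$ and a base point $(e,1)$, and let $\chi$ correspond to the reduction of $e$.
The structure sheaf of the subbundle $V := G \times^B \g(\ge 2)$ of $\tN$ has a Koszul resolution. Its class is therefore
\begin{equation} \label{e:xO}
x_\OO := \prod_{\alpha \in \Phi_\chi} (1-\ee^\alpha) \in K_b.
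\end{equation}
This is the class used by McGovern \cite{Mc} to describe the functions on $\OO$. The image of $V$ in $\g$ is $\overline\OO$.
The scheme $V \times_\g S$ is smooth by Lemma~\ref{L:slice}(a), so it is the flag variety $P/B \sub \cB_e$.

\begin{Lemma} \label{L:bound}
Every $G^e(\K)$-orbit in $Y$ is equal to $o_\lambda^\K$ for some $\lambda$ with $\OO_\lambda = \OO$ and $\lambda^+ \le 2\rho$.
\end{Lemma}

\begin{proof}
We work over $\K$. Let $\Phi_0^+$ be the set of positive roots of $G(0)$, and put
$$
x := x_\OO \prod_{\alpha \in \Phi_0^+} (1-\ee^{-\alpha}) \in K_b.
$$
Every weight $\mu$ occurring in $x$ is a sum of distinct roots. The same is then true of $\mu^+$, so $\mu^+ \le 2\rho$. By
Theorem~\ref{T:exotic}(b), the class $x$ is a combination of classes $[\cL_\lambda] \in K_b$ with $\lambda^+ \le 2\rho$. So it
suffices to show that every $y \in Y$ occurs in $\res_e(x)$.

On $P/B$, the second factor in $x$ is the alternating sum of the exterior powers of the cotangent bundle. This is the
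class of the finite zero scheme of a general vector field, and so is a positive multiple of the class of a point $z$.
Hence $\res_e(x)$ is a nonzero multiple of $[\Psi(\cO_z)]$. The multiplicity of $y$ in $\Psi(\cO_z)$ is the rank at $z$ of
the summand of $\cE|_{\tS}$ which corresponds to the graded projective cover of $y$. This rank is positive, as $\tS$ is
connected.
\end{proof}

For each $G^e(\K)$-orbit $o$ in $Y$, take the least $\lambda$ with $\OO_\lambda = \OO$ and $o_\lambda^\K = o$. List these weights
as $\lambda_1 \prec \dots \prec \lambda_r$. They are defined in characteristic $0$, and Lemma~\ref{L:bound} gives
$\lambda_i^+ \le 2\rho$. We put $o_i := o_{\lambda_i}^\K \sub Y$ and $o_i' := o_{\lambda_i}^\kk \sub Y'$.

\begin{Proposition} \label{P:triangular}
The sets $o_1',\dots,o_r'$ are the distinct $G^e(\kk)$-orbits in $Y'$. There are bijections $o_i \to o_i'$, written
$y \mapsto y'$, such that
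$$
\dec(y) \in y' + \sum_{j<i} \sum_{z \in o_j'} \Z_{\ge 0}\, z \qquad \text{for } y \in o_i.
$$
Moreover, $m_{\lambda_i}^\kk = m_{\lambda_i}^\K$.
\end{Proposition}

\begin{proof}
Fix $\lambda$, and consider the group $K_b \cap \sum_{\mu \preceq \lambda} \Z\ee^\mu$. By Proposition~\ref{P:support}, for either
field it has a basis consisting of the $[\cL_\mu^\F]$ with $\mu \preceq \lambda$ and $\OO_\mu \sub \cN_b$. Apply $\res_e$, and use
\eqref{e:orbitsum} and Lemmas~\ref{L:deciso} and \ref{L:special}. We obtain an isomorphism
$$
\dec : \sum_{\mu \preceq \lambda,\ \OO_\mu = \OO} \Q\,\sigma(o_\mu^\K)
\ \overset{\sim}{\longrightarrow} \sum_{\mu \preceq \lambda,\ \OO_\mu = \OO} \Q\,\sigma(o_\mu^\kk).
$$
The dimension of each side is the number of distinct orbits which occur in it. So, as $\lambda$ increases, new orbits
appear on the two sides at the same weights. Hence the $o_i'$ are distinct, and
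\begin{equation} \label{e:block}
m_{\lambda_i}^\K \dec\sigma(o_i) \in m_{\lambda_i}^\kk\, \sigma(o_i') + \sum_{j<i} \Q\,\sigma(o_j').
\end{equation}
The matrix of $\dec$ is nonnegative. Therefore, for $y \in o_i$, the class $\dec(y)$ involves only elements of
$o_1' \cup \dots \cup o_i'$. Since $\dec$ is surjective, the $o_i'$ cover $Y'$.

Let $\delta_i : \Z o_i \to \Z o_i'$ be the $i$th diagonal block of $\dec$. We show by induction on $i$ that $\delta_i$ is given by a
bijection. Put $\Omega := G^e(R)$. This group preserves every $o_j$, and it is transitive on every $o_j'$ by
Lemma~\ref{L:slice}(b). By the inductive hypothesis, $\dec$ maps $\bigoplus_{j<i} \Z o_j$ onto $\bigoplus_{j<i} \Z o_j'$. So it
induces an $\Omega$-equivariant isomorphism
$$
\bigoplus_{j \ge i} \Z o_j \overset{\sim}{\longrightarrow} \bigoplus_{j \ge i} \Z o_j',
$$
whose restriction to $\Z o_i$ is $\delta_i$. Its inverse, followed by projection to $\Z o_i$, gives an $\Omega$-equivariant map
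$\kappa : \Z o_i' \to \Z o_i$ with $\kappa\delta_i = 1$.

By \eqref{e:block}, we have $\delta_i\sigma(o_i) = c\,\sigma(o_i')$ for the positive integer $c = m^\kk_{\lambda_i}/m^\K_{\lambda_i}$.
Applying $\kappa$ shows that $c$ divides $\sigma(o_i)$ in $\Z o_i$, so $c=1$. This proves the last assertion. It also shows that
the elements $\delta_i(y)$, for $y \in o_i$, are the sums over the parts of a partition of $o_i'$.

Let $\varepsilon : \Z o_i \to \Z$ be the sum of the coordinates. The function $\varepsilon\kappa$ is $\Omega$-invariant, so it takes a
constant integer value $u$ on $o_i'$. If $\delta_i(y)$ is a sum of $k$ elements, then
$1 = \varepsilon\kappa\delta_i(y) = ku$. Thus $k=1$, and $\delta_i$ is given by a bijection.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $L(y)$ be the simple $U_\chi(\g)$-module which corresponds to $y'$ under Theorem~\ref{T:BMR}. Order $Y$ so that $o_i$ precedes
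$o_j$ for $i<j$. Then Proposition~\ref{P:triangular} gives all of (a) except for uniqueness. Uniqueness holds because the
expansion of the determinant of a unitriangular matrix has only one nonzero term.

For (b), put $\xi := (\nu+\rho)/p$ and $\theta := \sum_{w \in W_\nu} w$. By Theorem~\ref{T:BMR}(b) and (c), the kernel of $\theta$ on
$K_\kk(e)$ is the kernel of $T_0^\nu$. It is spanned by the classes $[L(y)]$ with $L(y,\nu)=0$.

We claim that the kernel of $\theta$ on $K_\K(e)$ is spanned by a subset $Y_\nu$ of $Y$. Let $m_0=1$, and let $m_1,m_2,\dots$ be the
coefficients of the highest coroot. Let $J$ index the walls of the fundamental alcove which do not contain $\xi$. The facet of
$\xi$ meets $\frac1q X$ exactly when $q$ is a combination of the $m_j$, for $j \in J$, with positive integer coefficients. This
holds for the prime $q=p>h$, so these $m_j$ are coprime. Hence it holds for all large primes $q$. For large $q$ the decomposition
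map takes $Y$ to the basis of simple modules. So the claim follows from the previous paragraph, applied in characteristic $q$.

Since $\dec$ is an isomorphism commuting with $\theta$, it maps one kernel onto the other. Comparing leading terms in (a), we see
that $L(y,\nu)=0$ if and only if $y \in Y_\nu$. If $y \in Y_\nu$, then $T_0^\nu\dec(y)=0$, and so $P_y(\xi)=0$ by
Theorem~\ref{T:BMR}(a). Conversely, part (a) and Theorem~\ref{T:BMR}(a) give
\begin{equation} \label{e:upper}
\dim L(y,\nu) \le p^{|\Phi^+|}P_y(\xi),
\end{equation}
so $P_y(\xi)=0$ implies that $L(y,\nu)=0$. The rest of (b) is Theorem~\ref{T:BMR}(b).
\end{proof}

\section{Dimensions of the simple $U_\chi(\g)$-modules} \label{S:dims}

For $x \in K_b$ and an orbit $\OO$ of codimension $2b$, let $m_\OO(x)$ be the Euler characteristic of the restriction of $x$ to
$\tS$. It equals $(-1)^bP_{\res_e(x)}(0)$, so it is the same over $\kk$ and $\K$. If $x=[\cF]$, then $m_\OO(x)$ is the alternating
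sum of the multiplicities of the sheaves $R^i\pi_*\cF$ along $\OO$.

\begin{Lemma} \label{L:gauss}
We have $c_\chi>0$. Let $x = \sum_\mu a_\mu \ee^\mu \in K_b$, and suppose that $m_{\OO'}(x)=0$ for all orbits $\OO' \ne \OO$ of
codimension $2b$. Then
$$
\sum_\mu a_\mu |\mu|^{2b} = (-1)^b c_\chi\, m_\OO(x).
$$
\end{Lemma}

\begin{proof}
We may work over $\C$. Let $V_\eta$ be the simple $G$-module of highest weight $\eta$, and let $0<t \le 1$. Put
\begin{align*}
\psi_t(\eta) &:= \sum_{w \in W} \det(w) \exp(-t|\eta+\rho-w\rho|^2) \\
&\phantom{:}= \exp(-t|\eta+\rho|^2-t|\rho|^2) \prod_{\alpha \in \Phi^+} 2\sinh\big(t(\eta+\rho,\alpha)\big),
\end{align*}
where the second equality is Weyl's denominator formula. By Weyl's character formula, $\psi_t(\eta)$ is the coefficient of the
character of $V_\eta$ in the smooth invariant function $\sum_\mu \exp(-t|\mu|^2)\ee^\mu$ on the compact torus. Hence
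$$
\sum_\eta \dim (V_\eta)_\mu\, \psi_t(\eta) = \exp(-t|\mu|^2).
$$
For a finitely generated equivariant $\C[\cN]$-module $M$, define $\Theta_M(t) := \sum_\eta [M:V_\eta]\,\psi_t(\eta)$. The multiplicity of
$V_\eta$ in the virtual module $R\Gamma(\tN,\cO(\mu))$ is $\dim(V_\eta)_\mu$. So, if $x=[\cF]$, then
\begin{equation} \label{e:gauss}
\sum_\mu a_\mu \exp(-t|\mu|^2) = \sum_i (-1)^i\, \Theta_{H^i(\tN,\cF)}(t).
\end{equation}
We estimate the right hand side as $t \to 0$. Each $M$ has a finite filtration whose quotients are torsion free equivariant modules
over coordinate rings of orbit closures. So let $\OO'$ have dimension $n$ and codimension $2b'$, let $E := \C[\overline{\OO'}]$, and let
$M$ be a torsion free equivariant $E$-module of rank $m$. Put
$$
N_M(r) := \sum_{|\eta| \le r} [M:V_\eta]\dim V_\eta, \qquad
Z_M(t) := \sum_\eta [M:V_\eta]\dim V_\eta\, \exp(-t|\eta|^2).
$$

If $V_\eta$ occurs in degree $j$ of $E$, then $|\eta| \le j \max_\alpha |\alpha|$. Also, by Kostant \cite{Ko}, the degree $j$ is at most
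the height of $\eta$. Hence, for large $r$, the number $N_E(r)$ lies between two positive multiples of $r^n$. It follows that $Z_E(t)$
lies between two positive multiples of $t^{-n/2}$.

There are injective homomorphisms of $E$-modules $E^m \to M \to E^m$, which need not be equivariant. Each lies in a finite dimensional
$G$-submodule of the relevant space of homomorphisms. So it increases the norms of highest weights by at most a constant $c$, and
\begin{equation} \label{e:sandwich}
mN_E(r-c) \le N_M(r) \le mN_E(r+c).
\end{equation}
For any constant $c_1$ there is a constant $c_2$ such that
$$
\exp\big(c_1t(1+|\eta|)\big)-1 \le c_2\,t^{1/2}\exp(t|\eta|^2/2).
$$
Consequently, multiplying the terms of $Z_M(t)$ or $Z_E(t)$ by factors $\exp\big(O(t(1+|\eta|))\big)$ changes the sum by
$O(t^{(1-n)/2})$. We use this twice. First, integrating \eqref{e:sandwich} against $2tr\exp(-tr^2)\,dr$ gives
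$Z_M = mZ_E + O(t^{(1-n)/2})$. Second, by Weyl's dimension formula,
$$
\psi_t(\eta) = \gamma\, t^{|\Phi^+|} \dim V_\eta\, \exp\big(-t|\eta|^2 + O(t(1+|\eta|))\big),
\qquad \gamma := \prod_{\alpha \in \Phi^+} 2(\rho,\alpha).
$$
Since $|\Phi^+| - n/2 = b'$, we conclude that $\Theta_M = m\Theta_E + O(t^{b'+1/2})$, and that $\Theta_E$ lies between two positive
multiples of $t^{b'}$ for small $t$.

Returning to \eqref{e:gauss}, we obtain
$$
\sum_\mu a_\mu \exp(-t|\mu|^2) = m_\OO(x)\,\Theta_{\C[\overline\OO]}(t) + O(t^{b+1/2}).
$$
This applies in particular to the class $x_\OO$ from \eqref{e:xO}. We have $m_\OO(x_\OO)=1$, because its restriction to $\tS$ is the
structure sheaf of $P/B$. For $x_\OO$, the coefficient of $t^b$ in the Taylor series of the left hand side is $c_\chi/b!$, by
\eqref{e:c}. So $c_\chi>0$, and $\Theta_{\C[\overline\OO]}(t) = c_\chi t^b/b! + O(t^{b+1/2})$. Comparing coefficients of $t^b$ for
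general $x$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
Let $y \in o_i$. Put $\lambda := \lambda_i$ and $\ell := m_\lambda^\K|o_i|$. These are defined in characteristic $0$, and
$\lambda^+ \le 2\rho$ by Lemma~\ref{L:bound}. By Proposition~\ref{P:triangular}, the module $M_\lambda^\kk$ is a direct sum of $\ell$
conjugates of $y'$. Conjugate modules have the same Hilbert polynomial. So, for $\xi \in X$,
$$
\ell\, P_{y'}(\xi) = (-1)^b\, m_\OO\big(\ee^\xi[\cL_\lambda^\kk]\big).
$$
The support of $\cL_\lambda^\kk \otimes \cO(\xi)$ meets no orbit of codimension $2b$ other than $\OO$. Therefore Lemma~\ref{L:gauss} gives
\begin{equation} \label{e:hilbert}
\ell\, c_\chi\, P_{y'}(\xi) = \sum_\mu a_{\mu,\lambda}\,|\mu+\xi|^{2b}.
\end{equation}
Both sides are polynomials in $\xi$, so we may put $\xi = (\nu+\rho)/p$. The formula now follows from Theorem~\ref{T:BMR}(a), as
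$|\Phi^+| - 2b = d_\chi - b$.
\end{proof}

The same argument over $\K$, together with Lemma~\ref{L:generic}, gives the identity for $P_y$ stated after Theorem~\ref{T:dim}.

\begin{proof}[Proof of Corollary~\ref{C:lusztig}]
We have $w_{\lambda_i} \cdot 0 \le p\lambda_i^+ \le 2p\rho$. So Lemma~\ref{L:generic} gives $[\cL_{\lambda_i}^\kk] = [\cL_{\lambda_i}^\K]$ and
$a_{\mu,\lambda_i} = n_{\mu,\lambda_i}(-1)$. Applying $\res_e$, and using $m^\kk_{\lambda_i} = m^\K_{\lambda_i}$, we get
$\dec\sigma(o_i) = \sigma(o_i')$. The numbers $d_{y,z}$ are nonnegative, so they all vanish for $y \in o_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:minimal}]
A module of dimension $p^{d_\chi}$ is simple, by Premet's theorem. So the first assertion follows from Theorems~\ref{T:main} and
\ref{T:dim}. If $p^bP_y(\frac{\nu+\rho}{p})=1$, then $L(y,\nu)$ is nonzero, and its dimension is at most $p^{d_\chi}$ by \eqref{e:upper}.
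Premet's theorem forces equality. Under the hypothesis of Corollary~\ref{C:lusztig}, the inequality \eqref{e:upper} is an equality for
all $y$ and $\nu$, which gives the converse.
\end{proof}

\begin{Remark} \label{R:bound}
The proof of Corollary~\ref{C:lusztig} treats each orbit $o_i$ separately. If the single tilting module $T(w_{\lambda_i} \cdot 0)$ has
generic character, then $\dec(y) = [L(y)]$ for all $y \in o_i$. The elements $w_{\lambda_i}$ lie in a finite subset of the affine Weyl group
which depends on neither $p$ nor $\chi$. For each element of the affine Weyl group, Fiebig \cite{Fi} gives an explicit bound beyond which the
corresponding Braden--MacPherson sheaf has its characteristic $0$ multiplicities. By \cite{FW}, these multiplicities are those of the parity
sheaf. Taking the maximum over the $w_\lambda$ with $\lambda^+ \le 2\rho$ gives an explicit, though very large, bound beyond which Lusztig's
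conjecture holds for all nilpotent $\chi$.
\end{Remark}

\begin{Remark}
As an illustration, let $G = \mathrm{SL}_3$, let $\chi$ be subregular, and normalize the roots to have squared length $2$. Then $b=1$, the set
$\Phi_\chi$ consists of the two simple roots, and $c_\chi=2$. Let $\alpha$ be the highest root and take $\lambda = -\alpha$. Then $w_\lambda$ is
the affine simple reflection, $[\cL_\lambda] = \ee^{-\alpha}-1$ and $\ell=1$. The formula of Theorem~\ref{T:dim} becomes
$$
\frac p2\Big(|\nu+\rho-p\alpha|^2 - |\nu+\rho|^2\Big) = p^2\big(p - \langle \nu+\rho,\alpha^\vee \rangle\big),
$$
which is one of the three subregular dimensions found by Jantzen, see \cite{JaLA}.
\end{Remark}

\end{document}
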